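\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{mdresult}{Result}
\newenvironment{result}{\begin{mdframed}[backgroundcolor=lightgray!40,hidealllines=true]\begin{mdresult}}{\end{mdresult}\end{mdframed}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CZ}{\mathcal{Z}}

\title{The Space Complexity of Deterministic Independent Sets\\ in Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how large an independent set a deterministic single-pass streaming algorithm can find with $s$ bits of memory, in $n$-vertex graphs of maximum degree at most $\Delta$. Ye proved the bound $\widetilde O\big(\frac{s^2}{n\Delta^2}\big)$ for $s\ge n$ and a restricted range of $\Delta$. It is tight up to polylogarithmic factors when $s=\widetilde O(n)$.

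\smallskip
We improve this to $O\big(\frac s{\Delta^2}+\log^*n\big)$ for all $s\ge n$ and all $\Delta$. For $n^\epsilon\le\Delta\le n^{1-\epsilon}$ we determine the answer up to a constant factor, for every $s$. In particular, the iterated logarithm cannot be removed.

\smallskip
We also show that $\Theta(s/\Delta^2)$ is not the answer for subpolynomial degrees. For $n\le s\le n\Delta$ and $\Delta\ge\log^3n$, every algorithm loses a further factor that is nearly linear in $\log n/\log\Delta$.
\end{abstract}

\section{Introduction}

Every $n$-vertex graph of maximum degree $\Delta$ has an independent set of size $\frac n{\Delta+1}$. In the semi-streaming model~\cite{FKMSZ}, the edges arrive one at a time and the algorithm has $\widetilde O(n)$ bits of memory. With randomness, one pass suffices to reach this size, for example through the $(\Delta+1)$-coloring algorithm of~\cite{ACK}.

Deterministic algorithms are much weaker. Let $r(n,\Delta,s)$ be the largest size that a deterministic single-pass algorithm with $s$ bits can guarantee on all $n$-vertex graphs of maximum degree at most $\Delta$. Storing all edges among a fixed set of vertices achieves size $\Omega\big(\min\{\frac n\Delta,\frac{s}{\Delta^2\log n}\}\big)$. In the other direction, Ye~\cite{Ye} proved that, for a constant $\eta_0$,
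\[
r(n,\Delta,s)=O\Big(\frac{s^2\log^4n}{n\Delta^2}\Big)\quad\text{if } s\ge n\text{ and }\ \eta_0\max\Big\{\frac{s\ln n}n,\ln^2n\Big\}<\Delta<\sqrt n.
\]
To our knowledge these are the best previous bounds. They differ by a factor of $\frac sn\log^5n$, and the second says nothing once $s\ge n\sqrt\Delta$. This leaves the following question:
\begin{quote}
\centering\emph{What is the exact tradeoff between memory and the size of the independent set? Is it $\Theta(s/\Delta^2)$?}
\end{quote}

\subsection{Our Contributions}

The answer depends on whether $\Delta$ is polynomial in $n$. Define
\[
\xi=\xi(n,\Delta,s):=\max\{1,\ \log^*n-\log^*(\Delta^2/s)\}.
\]
This is $\log^*n$ for $s\ge\Delta^2$, and it is $O(1)$ for $s\le\Delta^2/\log n$. Our lower bounds assume only that
\begin{equation}\label{eq:hyp}
\Delta\ge\eta\cdot\log^*(n/s)
\end{equation}
for an absolute constant $\eta$. This holds automatically whenever $s\ge n$.

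\begin{result}[Theorem~\ref{thm:lower}]
Under \eqref{eq:hyp}, $r(n,\Delta,s)=O\big(\frac s{\Delta^2}+\xi\big)$.
\end{result}

Two new algorithms show that both terms are needed.

\begin{result}[Theorem~\ref{thm:tight}]
For fixed $\epsilon>0$, all $n^\epsilon\le\Delta\le n^{1-\epsilon}$ and all $s\ge1$,
\[
r(n,\Delta,s)=\Theta\Big(\min\Big\{\frac n\Delta,\ \frac s{\Delta^2}+\xi\Big\}\Big).
\]
\end{result}

In this range, matching the randomized guarantee up to a constant factor therefore takes exactly $\Theta(n\Delta)$ bits. It is natural to expect the same formula for smaller degrees. We disprove this.

\begin{result}[Theorem~\ref{thm:small} and Corollary~\ref{cor:small}]
Let $n\le s\le n\Delta$. If $\Delta\to\infty$ and $\Delta=n^{o(1)}$, then $r(n,\Delta,s)=o(s/\Delta^2)$. If $\log^3n\le\Delta\le n^{1/4}$ and $d=\log n/\log\Delta$, then
\[
\Omega\Big(\frac{s}{\Delta^2\min\{d^2,\log n\}}\Big)\le r(n,\Delta,s)\le O\Big(\frac{s\log^9d}{\Delta^2\,d}\Big).
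\]
\end{result}

For polylogarithmic $\Delta\ge\log^3n$, storing an induced subgraph is thus optimal up to a factor $(\log\log n)^{O(1)}$. We do not close the remaining gap between $d$ and $\min\{d^2,\log n\}$. The same gap is a long-standing open problem for cover-free families, and Section~\ref{sec:rs} explains the connection.

\subsection{Our Techniques}

We use the framework of Assadi, Chen and Sun~\cite{ACS} and Ye~\cite{Ye}. An adaptive adversary tracks the \emph{missing graph}, which consists of pairs that the algorithm may still know to be non-edges. The output must be a clique in this graph.

We change both main steps of Ye's proof. In place of the probabilistic compression lemma of~\cite{ACS}, a greedy argument halves the missing graph using at most $s$ edges, after setting aside the vertices that receive too many of them. In place of random clique removal, we use a partition due to Lov\'asz~\cite{Lov}, which loses no logarithm. One round of these two steps leaves an exceptional set that is only polylogarithmically larger than $s/\Delta$. Repeating the round on that set produces the iterated logarithm.

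Our first algorithm uses Reed--Solomon codes, as in the superimposed codes of Kautz and Singleton~\cite{KS} and in Linial's distributed coloring~\cite{Lin}. The second exploits the fact, known from missing item finding~\cite{Sto}, that a large universe helps a deterministic algorithm.

For small degrees, we show that an algorithm that survives the adversary must maintain a distribution over independent sets in which no pair of vertices is very likely. Under such a distribution few pairs have probability zero, so each true edge is expensive to remember. The proof adapts the sifting, spectral positivity and decoupling arguments of Kelley and Meka~\cite{KM} and Kelley, Lovett and Meka~\cite{KLM}, with a decomposition in the spirit of~\cite{AFKLM}. Applied directly, this would lose a factor $\log\Delta$ in a union bound over independent sets. We avoid the loss by first confining these sets to small containers, using the method of Kleitman and Winston~\cite{KW}. We prove the versions of these tools that we need.

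\subsection{Related Works}

For coloring, \cite{ACS} shows that deterministic single-pass semi-streaming algorithms need $\exp(\Delta^{\Omega(1)})$ colors, and \cite{CGS} shows that $O(\Delta)$ colors require $\Omega(n\Delta)$ bits. Deterministic multi-pass coloring algorithms are given in~\cite{ACS,CCZ}. Diddapur~\cite{Did} recently proved that a deterministic $\beta$-approximation of the maximum independent set needs $\Omega\big(\frac{n^2}{\beta\log n}\big)$ bits for $\beta\le\sqrt n/(36\log n)$. That result compares the output with the optimum, whereas we measure it in terms of the degree.

\section{Preliminaries}

\textbf{Notation.} Logarithms are in base $2$, except for $\ln$. We write $\log^*x$ for the number of applications of $\log$ needed to bring $x$ to at most $1$, and $[k]=\{1,\dots,k\}$. Graphs have vertex set $V$, with $|V|=n>\Delta\ge1$, and are identified with their edge sets. We write $P[U]$ for an induced subgraph and $\alpha(P)$ for the independence number.

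An algorithm with $s\ge1$ bits has at most $2^s$ states. Its transitions, and the output attached to each state, may depend arbitrarily on $n$ and $\Delta$. It must be correct on every stream of distinct edges with maximum degree at most $\Delta$.

We use the following standard bounds.

\begin{proposition}[cf.~\cite{MU}]\label{prop:chernoff}
Let $X$ be a sum of $m$ independent $\{0,1\}$-variables, with $\E X=\mu$. Then $\Pr[X\le\mu/2]\le e^{-\mu/8}$, $\Pr[|X-\mu|\ge\beta m]\le2e^{-2\beta^2m}$, and $\Pr[X\ge x]\le2^{-x}$ for $x\ge6\mu$.
\end{proposition}

\subsection{The Adversary's Game and the Missing Graph}

Fix an algorithm with $s$ bits.

\begin{definition}
A \emph{position} is a pair $(\pi,P)$, where $P$ is a graph and $\pi$ is a stream of distinct edges of $P$, with the following property. Every $e\in P$ occurs in a stream $\pi_e$ of distinct edges of $P$ that leads to the same state as $\pi$ and satisfies $\deg_{\pi_e}(v)\le\deg_\pi(v)+\Delta/2$ for all $v$. The complement of $P$ is the \emph{missing graph}.
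\end{definition}

The adversary starts with $\pi$ and $P$ empty. It \emph{plays} a graph $G$ of maximum degree at most $\Delta/2$ by appending the edges of $G\setminus P$ to $\pi$ in lexicographic order. The \emph{outcome} $P_G$ is the union of $P$ and all graphs of maximum degree at most $\Delta/2$ whose play would lead to the same state as playing $G$.

\begin{lemma}\label{lem:play}
In any position there are at most $2^s$ possible outcomes. We have $P_G\supseteq P\cup G$, and the extended stream forms a position with $P_G$.
\end{lemma}
\begin{proof}
The outcome is determined by the new state, and it contains $P$ and $G$ by definition. For $e\in P$, append $G\setminus P$ to $\pi_e$. This repeats no edge, since $\pi_e$ uses only edges of $P$. Any other $e\in P_G$ lies in $G'\setminus P$ for some $G'$ leading to the same state as $G$, and we append $G'\setminus P$ to $\pi$. Both streams satisfy the degree condition.
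\end{proof}

From now on $P$ denotes the graph of the current position. It only grows. A sequence of plays has \emph{cost $\delta$ on $U$} if it adds to $\pi$ at most $\delta$ edges at each vertex of $U$, and none elsewhere.

\begin{lemma}\label{lem:end}
If a position is reached at total cost $\Delta/2$ on $V$, then the algorithm's output on $\pi$ has at most $\alpha(P)$ vertices.
\end{lemma}
\begin{proof}
For each $e\in P$, the stream $\pi_e$ is a valid input, contains $e$, and has the same output as $\pi$. So the output is independent in $P$.
\end{proof}

\section{Shrinking the Missing Graph}

This section gives the adversary's two basic tools.

\subsection{Removing Cliques When Degrees Are Low}

The first tool uses the partition of~\cite{Lov}.

\begin{lemma}\label{lem:lovasz}
Suppose the missing graph induced on $W$ has maximum degree at most $D$, and let $0<\delta\le\Delta/2$. At cost $\delta$ on $W$, the adversary can ensure $\alpha(P[W])\le D/\delta+1$. In particular, it can always ensure $\alpha(P[W])\le|W|/\delta+1$.
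\end{lemma}
\begin{proof}
Partition $W$ into $c=\lfloor D/\delta\rfloor+1$ classes so as to minimize the number of missing edges inside classes. Each vertex has at most $D/c\le\delta$ missing edges inside its own class, since otherwise moving it would lower this number. Play all these edges. Each class becomes a clique of $P$.
\end{proof}

\subsection{A Greedy Compression Lemma}

\begin{lemma}\label{lem:compress}
Let $U\subseteq V$, and let $t\ge0$ and $1\le\delta\le\Delta/2$ be integers. At cost $\delta$ on $U$, the adversary can obtain a set $Y\subseteq U$ with $|Y|\le2ts/\delta$ such that at most $2^{-t}|U|^2$ missing edges lie inside $U\setminus Y$.
\end{lemma}
\begin{proof}
We play $t$ graphs, each with at most $s$ edges. Call a vertex of $U$ \emph{open} while it has fewer than $\delta$ edges in these graphs, including the one under construction. At the end, let $Y$ be the set of vertices of $U$ that are not open. Then $|Y|\le2ts/\delta$. It suffices to show that each play can halve the number $b$ of missing edges between open vertices.

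We build the next graph $G$ one edge at a time. Call an outcome $Q$ \emph{bad} if $Q\supseteq G$ and $Q$ omits more than $b/2$ pairs of open vertices. As $G$ grows, the set of bad outcomes only shrinks. Every outcome contains $P$, so the pairs of open vertices that it omits are among the original $b$ pairs. Hence, if bad outcomes exist, some pair of open vertices is omitted by more than half of them. Add this pair to $G$.

There are at most $2^s$ outcomes, so after at most $s$ additions none is bad. Play $G$. Its outcome contains $G$ and is not bad, so it omits at most $b/2$ pairs of open vertices.
\end{proof}

\section{A Lower Bound for General Degrees}

\begin{theorem}\label{thm:lower}
There is a constant $\eta$ such that $r(n,\Delta,s)=O(s/\Delta^2+\xi)$ whenever \eqref{eq:hyp} holds.
\end{theorem}

\subsection{The Adversary}

Let $y_0$ and $\eta$ be large constants. Assume \eqref{eq:hyp} and $\Delta\ge\eta$. Given a parameter $y\ge y_0$, define
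\[
x_1=\max\{y,n\Delta/s\},\qquad x_{i+1}=\max\{y,10\log^2x_i\},
\]
and let $k$ be the first index with $x_k=y$.

\begin{mdframed}
Start with $U_1=V$. For $i=1,\dots,k$:
\begin{enumerate}
\item Apply Lemma~\ref{lem:compress} to $U_i$ with $t=\lceil3\log x_i\rceil$ and $\delta=\lceil\Delta/\log x_i\rceil$, obtaining $Y_i$.
\item Let $U_{i+1}$ consist of $Y_i$ and the vertices of $U_i\setminus Y_i$ that have more than $D_i=s/(x_i\Delta)$ missing edges inside $U_i\setminus Y_i$.
\item Apply Lemma~\ref{lem:lovasz} to $W_i=U_i\setminus U_{i+1}$ with $D=D_i$ and $\delta=\Delta/8$.
\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:layers}
We have $k\le2(\log^*x_1-\log^*y)+3$ and $k\le\Delta/16$. The adversary has cost $\Delta/4$ on $V$, and the set $U=U_{k+1}$ satisfies
\[
|U|\le\frac{10s\log^2y}{\Delta},\qquad\alpha(P[V\setminus U])\le\frac{24s}{y\Delta^2}+k.
\]
\end{lemma}
\begin{proof}
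For large $y_0$ we have $x_{i+2}\le\max\{y,\log x_i\}$, which gives the first bound on $k$. The second follows from \eqref{eq:hyp} and $\Delta\ge\eta$, because $\log^*(n\Delta/s)\le\log^*(n/s)+\log^*\Delta+1$.

We show by induction that $|U_i|\le x_is/\Delta$. This holds for $i=1$. If it holds for $i$, then Step~1 leaves at most $s^2/(x_i\Delta^2)$ missing edges inside $U_i\setminus Y_i$. So Step~2 adds at most $2s/\Delta$ vertices to $Y_i$, and
\[
|U_{i+1}|\le\big(2\lceil3\log x_i\rceil\log x_i+2\big)\frac s\Delta\le\frac{10s\log^2x_i}\Delta.
\]
This completes the induction. For $i=k$ it is the bound on $|U|$.

For $i\le k-2$ we have $x_{i+1}\le\sqrt{x_i}$. Hence $\sum_{i\le k}1/\log x_i\le3/\log y$ and $\sum_{i\le k}1/x_i\le3/y$. Each vertex lies in at most one $W_i$, so the cost is at most $3\Delta/\log y+k+\Delta/8\le\Delta/4$. Finally, the sets $W_i$ partition $V\setminus U$, and $\alpha(P[W_i])\le8s/(x_i\Delta^2)+1$.
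\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\Delta<\eta$, then \eqref{eq:hyp} forces $s\ge n$, and $r(n,\Delta,s)\le n\le\eta^2s/\Delta^2$.

Otherwise run the adversary with $y=\max\{y_0,\Delta^2/s\}$. Since $n\Delta/s\le n^2$, we have $k=O(\xi)$. Then apply Lemma~\ref{lem:lovasz} to $U$ with $\delta=\Delta/4$, which gives
\[
\alpha(P[U])\le\frac{40s\log^2y}{\Delta^2}+1=O\Big(\frac s{\Delta^2}+1\Big).
\]
The total cost is $\Delta/2$ and $\alpha(P)\le\alpha(P[U])+\alpha(P[V\setminus U])$, so Lemma~\ref{lem:end} finishes the proof.
\end{proof}

\section{Matching Algorithms for Polynomial Degrees}

\begin{theorem}\label{thm:tight}
Fix $\epsilon>0$. For $n^\epsilon\le\Delta\le n^{1-\epsilon}$ and $s\ge1$, we have $r(n,\Delta,s)=\Theta(\min\{n/\Delta,\ s/\Delta^2+\xi\})$, where the constants depend only on $\epsilon$.
\end{theorem}

\subsection{An Algorithm from Reed--Solomon Codes}\label{sec:rs}

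\begin{lemma}\label{lem:rs}
Let $\Delta\ge2$, $r\ge1$ and $k=1+\lceil\log_\Delta(2r)\rceil$. If $n\ge8kr\Delta$, then $32k^2r\Delta^2$ bits suffice to find an independent set of size $r$.
\end{lemma}
\begin{proof}
Choose a prime $p\in[2k\Delta,4k\Delta]$ and a set $U$ of $2pr\le p^k$ vertices. Give the vertices $v\in U$ distinct polynomials $f_v$ of degree less than $k$ over $\mathbb F_p$. Keep one bit for each $(v,x)\in U\times\mathbb F_p$, which is $2p^2r\le32k^2r\Delta^2$ bits in total. When an edge $uv$ inside $U$ arrives, mark $(u,x)$ and $(v,x)$ for every $x$ with $f_u(x)=f_v(x)$.

At the end, each of the $p^2$ sets
\[
I_{x,z}=\{v\in U: f_v(x)=z\text{ and }(v,x)\text{ is unmarked}\}
\]
is independent. Each vertex has at most $k\Delta\le p/2$ marks. So the sizes of these sets add up to at least $|U|p/2=p^2r$, and one of them has size at least $r$.
\end{proof}

The same algorithm works with any $N$ sets of size $w$ in a universe of size $q$ whose pairwise intersections have size at most $w/(2\Delta)$. It uses $Nw$ bits and finds $Nw/(2q)$ vertices, so it spends $2q$ bits per vertex. Such a family is $\Delta$-cover-free. For $N\ge\Delta^3$ and $d=\log_\Delta N$, the best bounds we know on the least possible $q$ are $\Omega(\Delta^2d)$~\cite{DR} and $O(\Delta^2\min\{d^2,\log N\})$, from~\cite{KS} and a random construction. A streaming lower bound growing faster than $\Delta^2d$ bits per vertex would thus improve the classical bound for these families.

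\subsection{An Algorithm for the Iterated Logarithm}

\begin{lemma}\label{lem:logstar}
Under the assumptions of Theorem~\ref{thm:tight}, $r(n,\Delta,s)=\Omega(\xi)$.
\end{lemma}
\begin{proof}
Let $t=\lfloor\xi/4\rfloor$. One vertex is always independent, so we may assume that $t$, and hence $n$, is large in terms of $\epsilon$. Put $w=\max\{1,\Delta^2/s\}$, $K_1=\lceil w\rceil t^3$ and $K_j=2^{2^{K_{j-1}}}$. Then $\log^*K_t\le\log^*w+3t\le\log^*n-t$, so $K_t\le\log n$. We can therefore choose disjoint vertex sets $B_1,\dots,B_t$ with $|B_j|=K_j\Delta$. The output will have one vertex in each.

Fix $j\ge2$. Let $L=K_{j-1}^2$ and $a=\lceil\Delta/L^2\rceil\le2\Delta/L^2$. Take a table of buckets with $L$ rows and $2a$ columns. We fix hash functions $h_{i,b}$ from $B_j$ to the buckets, for $i<j$ and $b\in[L]$, with the following property:
\begin{quote}
for every choice of sets $C_{i,b}$ of $a$ buckets each, some $v\in B_j$ has $h_{i,b}(v)\in C_{i,b}$ for all $i$ and $b$.
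\end{quote}
Such functions exist. There are at most $2^{2aL\cdot tL}\le2^{4t\Delta}$ choices of the sets. For random functions each choice fails with probability at most $\exp(-K_j\Delta(2L)^{-tL})$, and $K_j>4t(2L)^{tL}$ because $t\le K_{j-1}$.

For each $i<j$ and $u\in B_i$, split the neighbors of $u$ in $B_j$, in order of arrival, into $L$ batches of size at most $aL$. During batch $b$, mark the bucket $h_{i,b}(v)$ of each neighbor $v$. When the batch is complete, some row has at least $a$ unmarked buckets. Record $a$ of them as the set $C_b(u,j)$, using $2a+\lceil\log L\rceil$ bits, and clear the marks. Unfinished or empty batches are closed in the same way when the stream ends.

The pair $(u,j)$ needs $O(aL+L\log L+\log\Delta)=O(\Delta/L)$ bits. Since $|B_i|\le K_{j-1}\Delta$, the total memory is $O(t^2\Delta^2/K_1)=O(\Delta^2/(wt))$. This is at most $s$ for large $t$.

At the end, choose any $v_1\in B_1$. For $j=2,\dots,t$, choose $v_j\in B_j$ with $h_{i,b}(v_j)\in C_b(v_i,j)$ for all $i<j$ and all $b$. If $v_iv_j$ had arrived in batch $b$, that bucket would have been marked. So $\{v_1,\dots,v_t\}$ is independent.
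\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We may assume that $n$ is large, so \eqref{eq:hyp} holds. The upper bound follows from Theorem~\ref{thm:lower} and from the graph consisting of disjoint $(\Delta+1)$-cliques. For $r\le n$, the parameter $k$ in Lemma~\ref{lem:rs} is $O(1/\epsilon)$, so $r(n,\Delta,s)=\Omega(\min\{n/\Delta,s/\Delta^2\})$. Combine this with Lemma~\ref{lem:logstar}.
\end{proof}

\section{A Stronger Lower Bound for Subpolynomial Degrees}

\begin{theorem}\label{thm:small}
There is a constant $d_0$ with the following property. Assume \eqref{eq:hyp} and $\Delta\ge2$. Let $r=r(n,\Delta,s)$ and $d=\min\{\log_\Delta r,\ \Delta^{1/3}\}$. If $d\ge d_0$, then
\[
s\ge r\Delta^2\cdot\frac{d}{\log^9d}.
\]
\end{theorem}

Lemma~\ref{lem:layers} reduces the problem to a set of about $s/\Delta$ vertices. We then halve this set repeatedly with the next proposition.

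\begin{proposition}\label{prop:halve}
Let $d$ exceed a large absolute constant. Let $U\subseteq V$ have size $N$, and let $\ell,\delta$ be positive integers with
\begin{equation}\label{eq:par}
d^{5/2}\le\delta\le\Delta/2,\qquad N\ge\max\{\delta^d,\ell\delta\},\qquad s+N\delta\le\frac{\ell\delta^2d}{\log^4d}.
\end{equation}
At cost $\delta$ on $U$, the adversary can obtain $Y\subseteq U$ with $|Y|\le N/2$ and $\alpha(P[U\setminus Y])<\ell$.
\end{proposition}

We keep these parameters until the proposition is proved. All estimates are for large $d$, and all implied constants are absolute. Put $\rho=\ell/N$ and $\kappa=N/(\ell\delta)$. Then \eqref{eq:par} gives
\[
1\le\kappa\le d/\log^4d,\qquad\delta^{-2}\le\rho=\frac1{\kappa\delta}\le\delta^{-1},\qquad\ell\ge N^{0.9}.
\]

\subsection{Two Kinds of Plays}

In the next two lemmas, $\delta^{-1/2}\le\beta\le1$.

\begin{lemma}[Pruning]\label{lem:prune}
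Let $\mathcal I$ be a family of at most $e^{h\ell}$ subsets of $U$, where $h\ge1$, and let $\tau=8h\kappa\rho^2/\beta^2$. There are a graph $F$ on $U$ of maximum degree at most $\beta\delta$ and a set $Y'\subseteq U$ with $|Y'|\le\beta N$ such that the following holds. Call a member of $\mathcal I$ a \emph{survivor} if it avoids $Y'$ and is independent in $F$. Then every pair of distinct vertices lies in at most a $\tau$ fraction of the survivors.
\end{lemma}
\begin{proof}
Start with $F$ and $Y'$ empty. While some pair lies in more than a $\tau$ fraction of the survivors, add it to $F$. Put a vertex into $Y'$ as soon as its degree reaches $\lfloor\beta\delta\rfloor$. Each step multiplies the number of survivors by at most $e^{-\tau}$, so there are at most $2h\ell/\tau$ steps. Hence $|Y'|\le8h\ell/(\tau\beta\delta)=\beta N$.
\end{proof}

\begin{lemma}[Random play]\label{lem:random}
Let $m=\lceil\beta\delta N/20\rceil$ and $\theta\ge1/\delta$. Let $\CZ$ be a family of at most $e^{\theta m/10}$ subsets of $U^2$, each of size at least $\theta N^2$. For each outcome $Q$, let $\psi_Q:U^2\to[0,\infty)$ be a function such that $e^{\psi_Q}$ has average at most $13$. Then there is a multiset $G$ of ordered pairs of distinct vertices of $U$, whose underlying graph has maximum degree at most $\beta\delta$ and outcome $Q$, such that
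\[
|G\cap Z|\ge\frac{m|Z|}{4N^2}\ \text{ for all }Z\in\CZ,\qquad\sum_{(u,v)\in G}\psi_Q(u,v)\le s+N\delta.
\]
\end{lemma}
\begin{proof}
Sample $m$ independent uniform pairs from $U^2$. By Proposition~\ref{prop:chernoff}, except with probability $e^{-\theta m/40}$, every $Z\in\CZ$ receives at least $m|Z|/(2N^2)$ of them.

For a fixed $Q$, apply Markov's inequality to the exponential of the sum of $\psi_Q$ over the sample. The sum exceeds $s+m\ln13+2$ with probability at most $e^{-s-2}$. So, except with probability $e^{-2}$, it is at most $s+N\delta$ for all of the at most $2^s$ outcomes.

Form $G$ by deleting the loops and the pairs containing a vertex that occurs more than $\beta\delta$ times. By Proposition~\ref{prop:chernoff}, a given pair is deleted with probability at most $1/N+2^{2-\beta\delta}\le1/(40\delta)$. So with probability at least $0.9$, at most $m/(4\delta)\le\theta m/4$ pairs are deleted. All three events hold together with positive probability.
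\end{proof}

\subsection{Confining Independent Sets to Small Containers}

\begin{lemma}\label{lem:containers}
At cost $\delta/6$ on $U$, the adversary can obtain $Y\subseteq U$ with $|Y|\le N/12$, and at most $e^\ell$ \emph{containers}, which are subsets of $U$ of size at most $d^2\ell$, with the following property. Every $\ell$-subset of $U\setminus Y$ that is independent in $P$ has at least $\ell/2$ vertices in a single container.
\end{lemma}
\begin{proof}
We maintain this property with container size at most $\Lambda\ell$ and with a threshold $\ell'$ in place of $\ell/2$. Initially $Y=\emptyset$, $\ell'=\ell$, $\Lambda=1/\rho\le\delta^2$, and $U$ is the only container. While $\Lambda>d^2$, we perform a round that replaces $\Lambda$ by $\Lambda^{2/3}$. Set
\[
\beta=\frac1{200}\bigg(\Big(\frac{\ln\Lambda}{\ln\delta}\Big)^{1/5}+\frac1{\ln\Lambda}\bigg).
\]
The round will have cost $2\beta\delta$, add at most $\beta N$ vertices to $Y$, lower $\ell'$ by $6\beta\ell$, and multiply the number of containers by at most $\exp(N^{2/3})$. There are $O(\log\log\delta)$ rounds. Both terms of $\beta$ form geometric sequences, and $\sum\beta\le(15+1)/200<1/12$. So the bounds in the lemma hold throughout, and it remains to describe one round.

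A \emph{candidate} is a subset of a container that has size between $\ell'$ and $\ell$, avoids $Y$, and is independent in $P$. There are at most $e^\ell(e\Lambda)^\ell\le\Lambda^{2\ell}$ candidates. Put
\[
\tau=\frac{16\kappa\rho^2\ln\Lambda}{\beta^2},\qquad\theta=\frac{\beta^2\rho^2}{20\tau}=\frac{\beta^4}{320\kappa\ln\Lambda},\qquad L=\lfloor\Lambda^{2/3}\ell\rfloor.
\]
Since $\beta\ge1/(400\ln\delta)$ and $\kappa\le\delta^{2/5}$, we have $\theta\ge\delta^{-1/2}$. Also $L\le\rho^{1/3}N\le\delta^{-1/3}N$, so $L^2\le\theta N^2$.

\medskip\noindent\emph{Step 1: sparse rectangles cover few pairs.}
A \emph{rectangle} is a set $A\times B$, where each of $A$ and $B$ is an $L$-subset of some container. It is \emph{$Q$-sparse} if at most $L\sqrt N$ of its pairs are edges of $Q$. For each outcome $Q$, build $Z_Q\subseteq U^2$ greedily from the empty set. While $|Z_Q|<\theta N^2$ and some $Q$-sparse rectangle has more than half of its pairs outside $Z_Q$, add that rectangle to $Z_Q$.

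At most $q=3\theta N^2/L^2$ rectangles are added. So at most $qL\sqrt N\le3N^{1.5}/\rho\le N^{1.6}$ pairs of $Z_Q$ are edges of $Q$. Let $\psi_Q=0.4\ln N$ on these pairs and $\psi_Q=0$ elsewhere. Then $e^{\psi_Q}$ has average at most $2$.

Let $\CZ$ consist of the unions of at most $q$ rectangles that have size at least $\theta N^2$. There are at most $\Lambda^{4L}$ rectangles. Moreover $N/L\le2\delta\Lambda^{-1/6}$, because $\kappa\le d\le\sqrt\Lambda$. With $m$ as in Lemma~\ref{lem:random}, we have $m\ge\delta N/(4000\ln\Lambda)$, and so
\[
\ln|\CZ|\le4qL\ln\Lambda\le24\,\theta N\delta\,\Lambda^{-1/6}\ln\Lambda\le\theta m/10.
\]
Play the graph from Lemma~\ref{lem:random}. Let $Q$ be its outcome and $Z=Z_Q$. If $|Z|\ge\theta N^2$, then $Z\in\CZ$. All pairs of $G$ are edges of $Q$, so
\[
s+N\delta\ge0.1\,\theta m\ln N=\Omega\Big(\frac{\beta^5\ell\delta^2}{\ln\Lambda}\cdot d\ln\delta\Big)=\Omega(\ell\delta^2d),
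\]
contradicting \eqref{eq:par}. Hence $|Z|<\theta N^2$, and every $Q$-sparse rectangle has at least half of its pairs in $Z$.

\medskip\noindent\emph{Step 2: removing candidates that are dense in $Z$.}
Apply Lemma~\ref{lem:prune}, with $h=2\ln\Lambda$, to the candidates $I$ with $|Z\cap I^2|>\beta^2|I|^2$. If there were survivors, the average of $|Z\cap I^2|$ over them would be at most
\[
\tau|Z|+\ell\le\beta^2\ell^2/20+\ell<\beta^2\ell^2/4.
\]
This is impossible, since $|I|\ge\ell/2$. Play $F$ and add $Y'$ to $Y$. Every remaining candidate $I$ is now independent in $Q$ and satisfies $|Z\cap I^2|\le\beta^2|I|^2$.

\medskip\noindent\emph{Step 3: the new containers.}
Let $I$ be a remaining candidate inside a container $J_0$. Start with $J=J_0$. While $Q[J]$ has a vertex of degree more than $\sqrt N$, take the first such vertex $v$. If $v\in I$, record $v$ and delete its neighbors from $J$. Otherwise delete $v$. The final set $J$ contains $I$, and it is determined by $J_0$ and the at most $\sqrt N$ recorded vertices.

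Write $\mu(A,B)$ for the fraction of $A\times B$ that lies in $Z$. All rectangles inside $J^2$ are $Q$-sparse. So by averaging, $\mu(A,B)\ge1/2$ whenever $A,B\subseteq J$ both have size at least $L$.

By Proposition~\ref{prop:chernoff}, there is a multiset $T$ of $\lceil\sqrt N\rceil$ elements of $I$ such that $|\mu(T,\{v\})-\mu(I,\{v\})|\le\beta$ for all $v\in U$. Let
\[
B=\{v\in J:\mu(T,\{v\})\le2\beta\}.
\]
Since $\mu(I,I)\le\beta^2$, all but $\beta|I|$ vertices of $I$ lie in $B$. If $|B|<L$, we take $B$ as a new container. Otherwise the set $A=\{u\in J:\mu(\{u\},B)<1/2\}$ has fewer than $L$ vertices. Since $\mu(I,B)\le3\beta$, all but $6\beta|I|$ vertices of $I$ lie in $A$, and we take $A$ as a new container.

The new container is determined by $J_0$, the recorded vertices and $T$. This gives at most $\exp(N^{2/3})$ new containers for each $J_0$. Finally, an independent $\ell$-subset of $U\setminus Y$ meets some old container in a remaining candidate. So it has at least $\ell'-6\beta\ell$ vertices in a new container.
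\end{proof}

\subsection{Few Pairs Have Probability Zero}

For a random set $I\subseteq U$ and a nonempty $A\subseteq U$, let $g_A$ be the random variable $|I\cap A|/|A|$. We write $g_u$ for $g_{\{u\}}$. For random variables $f,f'$ we write $\ip f{f'}=\E[ff']$ and $\|f\|^2=\ip ff$.

\begin{lemma}\label{lem:sift}
Let $\delta^{-3}\le\tau\le\delta^{-1}$, and suppose that $\Pr[u,v\in I]\le\tau$ for all distinct $u,v\in U$. Then there are a set $R$ with $|R|\le N^{3/4}$ and a partition of $U\setminus R$ into \emph{cells} such that:
\begin{enumerate}
\item every cell $S$ has $\|g_S\|^2\le2\tau$;
\item for any cells $S,S'$, possibly equal, the fraction of $(u,v)\in S\times S'$ with $\Pr[u,v\in I]=0$ is at most $12\cdot2^{-cdH/\tau}$, where $H=\|\min\{g_S,g_{S'}\}\|^2$ and $c=10^{-6}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The cells.} Every set $A$ of size at least $N^{1/4}$ has $\|g_A\|^2\le\tau+1/|A|\le2\tau$. Put $\sigma=8\tau/(d\ln\delta)$ and start with $R=U$. While $|R|>N^{3/4}$, remove from $R$ a cell $S$ that maximizes $\|g_S\|^2+\sigma\ln|S|$ among the subsets of $R$ of size at least $N^{1/4}$. The first claim follows. Comparing $S$ with $R$ gives $|S|\ge|R|e^{-2\tau/\sigma}=|R|\delta^{-d/4}\ge N^{1/2}$.

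For $u\in S$ we have $g_{S\setminus\{u\}}=g_S+(g_S-g_u)/(|S|-1)$. Comparing $S$ with $S\setminus\{u\}$ gives
\[
\frac{2\ip{g_S}{g_S-g_u}}{|S|-1}\le\sigma\ln\frac{|S|}{|S|-1}\le\frac\sigma{|S|-1}.
\]
Average this over $u\in A$, and compare $S$ with $A$. For every $A\subseteq S$ with $|A|\ge N^{1/4}$ we get
\begin{equation}\label{eq:flat}
\|g_A-g_S\|^2=\|g_A\|^2-\|g_S\|^2+2\ip{g_S}{g_S-g_A}\le\sigma\Big(1+\ln\frac{|S|}{|A|}\Big).
\end{equation}

\medskip\noindent\emph{A common mean for two cells.} Fix $S$ and $S'$. Let $z=\min\{g_S,g_{S'}\}$, so $H=\|z\|^2\le2\tau\le0.01$. Let $j$ be the largest even integer with $j\le cdH/\tau$. It suffices to bound the fraction by $3\cdot2^{-j}$, so we may assume $j\ge2$. Then $H\ge\delta^{-4}$ and $j\le2cd$. With $t=2j+1$ we have $t\ln(1/H)\le10j\ln\delta$. Hence
\[
H^t\ge N^{-1/4},\qquad\sigma\big(1+t\ln(1/H)\big)\le88j\tau/d\le10^{-4}H.
\]
Let $a=z/g_S\in[0,1]$, with $0/0=0$, and let $f_A=a\,g_A$ for $A\subseteq S$. Thus $f_S=z$, and \eqref{eq:flat} gives
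\begin{equation}\label{eq:close}
\|f_A-z\|\le0.01\sqrt H\qquad\text{whenever }|A|\ge H^t|S|.
\end{equation}
Let $S_0=\{u\in S:\ip{f_u}z\ge0.99H\}$. If $S\setminus S_0$ is nonempty, it violates the inequality in \eqref{eq:close} by Cauchy--Schwarz. So $|S\setminus S_0|<H^t|S|$. Define $f_v$ for $v\in S'$, and the set $S_0'$, in the same way.

Put $w=0.99z$, $W=\|w\|^2=0.9801H$ and $e_u=f_u-w$. Then $\ip{e_u}w\ge0$ on $S_0\cup S_0'$, so
\begin{equation}\label{eq:split}
\ip{f_u}{f_v}\ge W+\ip{e_u}{e_v}\qquad\text{for all }u,v\in S_0\cup S_0'.
\end{equation}

\medskip\noindent\emph{Sifting.} Let $M_i$ be the average of $\ip{f_u}{f_v}^i$ over $(u,v)\in S_0^2$. Draw independent copies $I_1,\dots,I_i$ of $I$, and put
\[
A=S_0\cap I_1\cap\dots\cap I_i,\qquad\omega=\big(a(I_1)\cdots a(I_i)\,|A|/|S_0|\big)^2.
\]
Expanding the inner products gives $M_i=\E\,\omega$ and $M_{i+1}=\E\,\omega\|f_A\|^2$, where an empty $A$ contributes $0$. If $|A|\ge H^t|S|$, then $\|f_A\|^2\le1.0201H$ by \eqref{eq:close}. Otherwise $\omega\|f_A\|^2\le4H^{2t}$. So $M_{i+1}\le1.0201HM_i+4H^{2t}$. Since $M_0=1$,
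\[
M_t\le(1.0201H)^t+4tH^{2t}\le(1.0201H)^t+0.04H^t\le(1.1W)^t.
\]

\medskip\noindent\emph{Positivity.} Let $\Gamma_i$ be the average of the tensor $e_u^{\otimes i}$ over $u\in S_0$. The average of $\ip{e_u}{e_v}^i$ over $S_0^2$ equals $\|\Gamma_i\|^2\ge0$. Since $t$ is odd, we may raise \eqref{eq:split} to the power $t$. Averaging gives
\[
M_t\ge\sum_{i=0}^t\binom tiW^{t-i}\|\Gamma_i\|^2\ge\binom{2j+1}jW^{t-j}\|\Gamma_j\|^2.
\]
As $\binom{2j+1}j\ge3^j$, we obtain $\|\Gamma_j\|^2\le1.1^{2j+1}3^{-j}W^j\le(W/2)^j$. The same bound holds for the corresponding tensor $\Gamma_j'$ of $S_0'$.

\medskip\noindent\emph{Decoupling.} The average of $\ip{e_u}{e_v}^j$ over $S_0\times S_0'$ equals $\ip{\Gamma_j}{\Gamma_j'}\le(W/2)^j$. If $\Pr[u,v\in I]=0$, then $\ip{f_u}{f_v}=0$, and \eqref{eq:split} gives $\ip{e_u}{e_v}\le-W$. Since $j$ is even, this happens for at most a $2^{-j}$ fraction of $S_0\times S_0'$. The rest of $S\times S'$ is a fraction at most $2H^t\le2\cdot2^{-j}$.
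\end{proof}

\subsection{Completing the Lower Bound}

\begin{proof}[Proof of Proposition~\ref{prop:halve}]
Apply Lemma~\ref{lem:containers}. A \emph{candidate} is now a subset of a container that avoids $Y$ and has size between $\ell/2$ and $\ell$. There are at most $d^{4\ell}$ candidates.

For each outcome $Q$ of the next play, apply Lemma~\ref{lem:prune} to the candidates that are independent in $Q$, with $h=4\ln d$ and $\beta=1/4$. This gives $F_Q$ and $Y_Q'$, with
\[
\tau=512\kappa\rho^2\ln d\in[\delta^{-3},\delta^{-1}].
\]
If there are no survivors, put $\psi_Q=0$. Otherwise apply Lemma~\ref{lem:sift} to a uniformly random survivor $I$. Let $\bar g_u=g_S$ for $u$ in a cell $S$, and let $\bar g_u=0$ for $u\in R$. Define
\[
\psi_Q(u,v)=\frac{cd\ln2}\tau\,\|\min\{\bar g_u,\bar g_v\}\|^2\quad\text{if }\Pr[u,v\in I]=0,
\]
and $\psi_Q(u,v)=0$ otherwise. By Lemma~\ref{lem:sift}, $e^{\psi_Q}$ has average at most $13$.

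Apply Lemma~\ref{lem:random} with $\beta=1/4$, $\theta=d^{-2}$ and $\CZ=\{T^2:T\subseteq U,\ |T|\ge N/d\}$. This is allowed, since $\theta m\ge N\sqrt d/80$. Play the resulting $G$, and let $Q$ be its outcome. We claim that $Q$ has no survivors.

Suppose it has. By Markov's inequality, with probability at least $1/2$ over $I$, the average of $\bar g_u^2$ over $u\in U$ is at most $4\tau$. Fix such an $I$. The average of $\bar g_u$ is $|I\setminus R|/N\ge\rho/3$. Values below $\rho/12$ contribute at most $\rho/12$ to it, and so do values above $48\tau/\rho$. The values in between fall into $O(\log d)$ dyadic ranges. So there is $x\le48\tau/\rho$ such that $T=\{u:\bar g_u\ge x\}$ satisfies
\[
\frac{x|T|}N=\Omega\Big(\frac\rho{\log d}\Big).
\]
In particular $|T|/N=\Omega(1/(\kappa\log^2d))$, which is at least $1/d$. Thus $T^2\in\CZ$, and
\[
\sum_{(u,v)\in G}\min\{\bar g_u,\bar g_v\}^2\ge x^2\,|G\cap T^2|\ge\frac{mx^2|T|^2}{4N^2}=\Omega\Big(\frac{m\rho^2}{\log^2d}\Big).
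\]
Every pair of $G$ is an edge of $Q$, so it lies in no survivor. Taking the expectation over $I$ gives
\[
s+N\delta\ge\sum_{(u,v)\in G}\psi_Q(u,v)=\Omega\Big(\frac{dm\rho^2}{\tau\log^2d}\Big)=\Omega\Big(\frac{\ell\delta^2d}{\log^3d}\Big).
\]
This contradicts \eqref{eq:par} and proves the claim.

Now play $F_Q$ and add $Y_Q'$ to $Y$. No candidate avoids the new $Y$ and is independent in $P$, so $\alpha(P[U\setminus Y])<\ell$. The cost is at most $\delta/6+\delta/4+\delta/4\le\delta$, and $|Y|\le N/12+N/4\le N/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Suppose $s<r\Delta^2d/\log^9d$. Note that $\Delta\ge d^3$ and $r\ge\Delta^d$. Apply Lemma~\ref{lem:layers} with $y=d$. At cost $\Delta/4$ we get a set $U$ with
\[
|U|\le\frac{10r\Delta d}{\log^7d},\qquad\alpha(P[V\setminus U])\le\frac{24r}{\log^9d}+\frac\Delta{16}\le\frac r4.
\]
Put $k=\lceil\log d\rceil$, $\ell=\lfloor r/(4k)\rfloor$ and $\delta=\lfloor\Delta/(8k)\rfloor$. While $|U|>r\Delta/40$, apply Proposition~\ref{prop:halve} and replace $U$ by $Y$. The first two conditions in \eqref{eq:par} are immediate. The third holds because
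\[
s+|U|\delta=O\Big(\frac{r\Delta^2d}{\log^8d}\Big),\qquad\text{while}\qquad\frac{\ell\delta^2d}{\log^4d}=\Omega\Big(\frac{r\Delta^2d}{\log^7d}\Big).
\]
There are at most $k$ applications. Finally, apply Lemma~\ref{lem:lovasz} to the last set $U$ at cost $\Delta/8$. The total cost is at most $\Delta/2$, and
\[
\alpha(P)\le r/4+k\ell+r/5+1<r.
\]
This contradicts Lemma~\ref{lem:end}.
\end{proof}

\begin{corollary}\label{cor:small}
Let $n\le s\le n\Delta$ and $r=r(n,\Delta,s)$.
\begin{enumerate}
\item If $\Delta\to\infty$ and $\Delta=n^{o(1)}$, then $r=o(s/\Delta^2)$.
\item If $\log^3n\le\Delta\le n^{1/4}$ and $d=\log_\Delta n$, then $r=\Omega\big(\frac s{\Delta^2\min\{d^2,\log n\}}\big)$ and $r=O\big(\frac{s\log^9d}{\Delta^2d}\big)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In both parts $s/\Delta^2\ge\sqrt n$ for large $n$, so the upper bounds hold if $r\le n^{1/3}$. Otherwise $\frac13\log_\Delta n\le\log_\Delta r\le\log_\Delta n$. In the first part, $\min\{\log_\Delta r,\Delta^{1/3}\}\to\infty$, and Theorem~\ref{thm:small} applies. In the second part this minimum is $\Theta(d)$, so we use Theorem~\ref{thm:small} when $d$ is large and Theorem~\ref{thm:lower} when $d$ is bounded.

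The lower bound on $r$ comes from two algorithms. Lemma~\ref{lem:rs} finds $r'$ vertices with $O(r'\Delta^2d^2)$ bits. Storing all edges among $r'(\Delta+1)$ fixed vertices and choosing greedily finds $r'$ vertices with $O(r'\Delta^2\log n)$ bits. Both have enough vertices available because $s\le n\Delta$.
\end{proof}

\end{document}
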